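\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\CC}{\textsc{CC}}
\newcommand{\Par}{\textsc{Par}}
\newcommand{\HM}{\textsc{HM}}
\newcommand{\MM}{\textsc{MM}}
\newcommand{\SP}{\textsc{SP}}
\newcommand{\CnP}{\textsc{C\&P}}
\newcommand{\CnH}{\textsc{C\&H}}
\newcommand{\CnM}{\textsc{C\&M}}
\newcommand{\CnS}{\textsc{C\&S}}
\newcommand{\uni}{\pi_{\mathrm{uni}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathcal R}
\newcommand{\sat}[1]{\widetilde{#1}^{\min}_{\Pi}(r,n,B)}

\title{Semi-Random Impossibilities of the Condorcet Criterion\\ with Many Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Condorcet criterion ($\CC$) conflicts with participation ($\Par$), half-way monotonicity ($\HM$), Maskin monotonicity ($\MM$) and strategy-proofness ($\SP$). For a fixed number $m$ of alternatives, Xia proved that each conflict occurs with probability $\Omega(B/\sqrt n)$ under a class of semi-random models, where $n$ is the number of voters and $B\le\sqrt n$ bounds the size of a deviating group. The constant in that proof is exponentially small in $m!$.

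We show that the true dependence on $m$ is polynomial, under weaker assumptions on the model and for all $n\ge C_0\ln^3m$. Every rule violates $\CC$ or $\Par$ with probability at least $m^{-11-o(1)}B/\sqrt n$. The exponent improves to $4$ for single voters and for groups with $B\le\gamma_m\sqrt n$. Under Impartial Culture a new Condorcet-consistent rule achieves $m^{-2.03}B/\sqrt n$. The same bounds hold for $\HM$. For $\MM$ we determine the optimal probability in all three parameters: it is $\Theta\big(\min\{\frac{\sqrt{\ln m}}{m},\frac{B\ln m}{m\sqrt n}\}\big)$. This is also the optimum for $\SP$ when $B=1$ or $B\le\gamma_m\sqrt n$.
\end{abstract}

\section{Introduction}
The \emph{Condorcet criterion} ($\CC$) asks that an alternative which wins all its majority contests be elected. A rule that obeys it must give up each of the following axioms:
\begin{itemize}
\item \emph{participation} ($\Par$: abstaining never helps), when $m\ge4$ \cite{Moulin};
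\item \emph{half-way monotonicity} ($\HM$: reversing one's vote never helps), when $m\ge4$ \cite{SZ};
\item \emph{Maskin monotonicity} ($\MM$: a winner that loses no ground stays the winner), when $m\ge3$ \cite{MS};
\item \emph{strategy-proofness} ($\SP$: misreporting never helps), when $m\ge3$ \cite{Gibbard,Satterthwaite}.
\end{itemize}
We write $\CnP$, $\CnH$, $\CnM$ and $\CnS$ for the four pairs of axioms.

Xia \cite{Xia23} asked how likely these failures must be. For a pair $X$, let $X(r,P,B)=1$ mean that the rule $r$ satisfies both axioms at the profile $P$, against groups of at most $B$ voters. An adversary gives each of $n$ independent voters a distribution from a set $\Pi$. The \emph{semi-random satisfaction} of $X$ is
\[
\sat X=\inf\nolimits_{\vec\pi\in\Pi^n}\Pr\nolimits_{P\sim\vec\pi}\big(X(r,P,B)=1\big).
\]
Suppose that $\Pi$ is closed and strictly positive, and that its convex hull $\CH(\Pi)$ contains the uniform distribution $\uni$. The main theorem of \cite{Xia23} is that $\sat{\CnP}=1-\Omega_{m,\Pi}(B/\sqrt n)$ for every rule and every $B\le\sqrt n$. The other three pairs obey the same bound.

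The dependence on $m$ is named in \cite{Xia23} as a main limitation, and it is severe. The counting argument there carries a factor $(1-8\,m!/\sqrt n)^{20\sqrt n}\approx e^{-160\,m!}$. It leaves open that a good rule makes the paradoxes astronomically rare once there are a few more alternatives. This paper addresses the resulting question.
\begin{center}
\textbf{How do the semi-random impossibilities of $\CC$ depend on $m$?}
\end{center}

\subsection{Our Contributions}
Throughout, $n\ge C_0\ln^3m$ for an absolute constant $C_0$. We call $B$ \emph{small} if $B=1$ or $B\le\gamma_m\sqrt n$, where $\gamma_m>0$ depends only on $m$. For fixed $m$ and large $n$, this covers every $B=o(\sqrt n)$. Put
\[
\Phi=\min\Big\{\frac{\sqrt{\ln m}}{m},\ \frac{B\ln m}{m\sqrt n}\Big\}.
\]
The table gives our bounds on the probability of a violation for $B\le\sqrt n$. The lower bounds hold for every rule and every $\Pi$ with $\uni\in\CH(\Pi)$. The upper bounds are achieved under Impartial Culture (IC), which is the case $\Pi=\{\uni\}$.
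\begin{center}
\begin{tabular}{lllll}
\toprule
Pair & Lower bound, any $B$ & Lower bound, small $B$ & Upper bound & Theorems\\
\midrule
$\CnP$, $\CnH$ & $m^{-11-o(1)}B/\sqrt n$ & $m^{-4-o(1)}B/\sqrt n$ & $m^{-2.03}B/\sqrt n$ & \ref{thm:par}, \ref{thm:rule}\\
$\CnM$ & $\Omega(\Phi)$ & $\Omega(\Phi)$ & $O(\Phi)$ & \ref{thm:mm}\\
$\CnS$ & $m^{-11-o(1)}B/\sqrt n$ & $\Omega(\Phi)$ & $O(\Phi)$ & \ref{thm:sp}\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Interpretation.} More alternatives do help the designer, but only polynomially. They also separate axioms that look alike for fixed $m$. Under IC, $\Par$ and $\HM$ can be combined with $\CC$ at a failure probability that is polynomially smaller than is possible for $\MM$ or $\SP$.

\paragraph{Generality and limitations.} We need neither positivity nor closedness of $\Pi$, and rules need not be anonymous or neutral. The bound for $\CnM$ is tight for all $B$, and the bound for $\CnS$ is tight for small $B$. We do not determine the exponent for $\CnP$ and $\CnH$. For small $B$ it lies between $2.03$ and $4$.

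\paragraph{Proof overview.} The proof in \cite{Xia23} scales up a worst-case proof diagram, uses vote reversals to keep $n$ fixed, and counts twice. We keep this plan but change the votes that are reversed. The diagram prescribes complete rankings, each of which has probability $1/m!$. We prescribe only the order of four strong alternatives and the position of the \emph{current winner} relative to them, which has constant probability. Adapting to the winner could funnel many paths into a few profiles. The key observation is that participation itself prevents this (Claim~\ref{cl:move}).

For $\MM$ and $\SP$, one strong alternative is enough. We raise it at random, never across the winner, until it is the Condorcet winner, and we bound the congestion of these paths.

\subsection{Related Work and Discussions}
\paragraph{Semi-random voting axioms.} The closest work is \cite{Xia23}. Upper bounds for standard rules with fixed $m$ are in \cite{Xia21,Xia22}, and a related smoothed model is studied in \cite{FHP}. We know of no earlier lower bound for $\CnP$ or $\CnH$ that is polynomial in $m$.

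\paragraph{Participation.} Our diagram is the one of Peters \cite{Peters} used in \cite{Xia23}, in the form that only adds votes. It descends from \cite{Moulin,BGP}. Simulations suggest that standard Condorcet extensions suffer the no-show paradox more often as $m$ grows \cite{BHS}, whereas Theorem~\ref{thm:rule} shows that the optimum decays.

\paragraph{Strategy-proofness.} Under IC, a rule that is $\varepsilon$-far from all strategy-proof rules is manipulable with probability at least $\varepsilon^{15}/(10^{39}n^{67}m^{166})$ \cite{MR}. Fixing some pairwise comparisons and routing paths through the remaining profiles are ideas from this line of work \cite{FKKN,IKM,MR}.

\paragraph{Condorcet winners among many alternatives.} Their probability is studied in \cite{May,Sauermann,Pittel}, and the order $\sqrt{\ln m}/m$ for large electorates goes back to May \cite{May}. As in \cite{Sauermann}, we generate votes from independent utilities and condition on the utilities of one alternative.

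\section{Preliminaries}
The alternatives are $[m]$ and the voters are $[n]$. A \emph{profile} assigns a ranking to each member of a set of voters, and a \emph{rule} assigns a winner to each profile. A rule may be tailored to $m$, $n$ and $B$. The \emph{margin} $w_P(a,b)$ is the number of voters who prefer $a$ to $b$ minus the number who prefer $b$ to $a$. An alternative with only positive margins is a \emph{Condorcet winner}.

\paragraph{Axioms.} An $n$-voter profile $P$ violates $\CC$ if it has a Condorcet winner other than $r(P)$. It violates $\Par_B$, $\HM_B$ or $\SP_B$ if a group of at most $B$ voters can obtain a winner that all of them prefer to $r(P)$ by abstaining, by reversing their votes or by misreporting, respectively. It violates $\MM_B$ if at most $B$ voters can change the winner without moving any alternative from below $r(P)$ to above it.

Let $\mu$ denote IC, and let $\delta_{\CC}$ and $\delta_{Y,B}$ be the $\mu$-probabilities of violating $\CC$ and $Y_B$. The next lemma lets us prove all lower bounds under IC.

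\begin{lem}\label{lem:ic}
If $\uni\in\CH(\Pi)$, then $\sat X\le\mu\big(X(r,P,B)=1\big)$.
\end{lem}
\begin{proof}
Write $\uni=\sum_j\lambda_j\pi_j$ as a convex combination with $\pi_j\in\Pi$. Give each voter the distribution $\pi_j$ with probability $\lambda_j$, independently. This expresses $\mu$ as a mixture of members of $\Pi^n$, and an infimum is at most an average.
\end{proof}

\paragraph{Conventions.} Put $L=\sqrt{\ln m}$, so that $n\ge C_0L^6$. The constant $C_0$ is sufficiently large. Implied constants are absolute unless a subscript says otherwise, and $o(1)$ refers to $m\to\infty$. We use the following form of Cram\'er's theorem, which is a consequence of Feller \cite{Feller}.

\begin{lem}\label{lem:feller}
There is an absolute constant $C_1$ with the following property. Let $\xi_1,\dots,\xi_n$ be independent with mean $0$, $|\xi_i|\le2$ and total variance $s^2$. If $z\ge0$ and $s\ge C_1(1+z)^3$, then $\Pr(\sum_i\xi_i>zs)=\Theta\big(e^{-z^2/2}/(1+z)\big)$.
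\end{lem}

\paragraph{Utilities.} We realize $\mu$ by independent uniform utilities $U_{ia}\in[-1,1]$, with voter $i$ ranking the alternatives by utility. Put $U_a=(U_{ia})_{i\le n}$ and
\[
x_a=\sqrt{3/n}\,\sum\nolimits_iU_{ia},\qquad V_a=\frac1n\sum\nolimits_i(1-U_{ia}^2).
\]
Given $U_a$, the margins $w(a,c)$ for $c\ne a$ are independent. Each is a sum of independent signs, with mean $x_a\sqrt{n/3}$ and variance $nV_a$. Call $a$ \emph{balanced} if $|x_a|\le6L$ and $|V_a-\frac23|\le3L/\sqrt n$. Call $a$ a \emph{contender} if $w(a,c)\ge-2\sqrt n$ for all $c$.

\begin{lem}\label{lem:est}
Let $m$ be sufficiently large and $1\le B\le\sqrt n$.
\begin{enumerate}
\item[(a)] We have $\mu(x_a>z)\le e^{-z^2/2}$ for $z\ge0$, and $\mu(x_a>z)=O(e^{-z^2/2}/L)$ for $L\le z\le6L$. The probability that $a$ is unbalanced is at most $4m^{-18}$.
\item[(b)] Given $U_a$ with $a$ balanced, and for $L\le z\le7L$, the event $w(a,c)<(x_a-z)\sqrt{n/3}$ has probability $\Theta(e^{-z^2/4}/L)$. The same holds with $\le$ in place of $<$.
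\item[(c)] The probability that some contender $a$ is unbalanced or has $x_a\le1.999L$ is at most $m^{-3}$. If we also require $|w(a,c)|\le2B$ for some $c\neq a$, it is at most $m^{-3}B/\sqrt n$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from $\E e^{\lambda U_{ia}}\le e^{\lambda^2/6}$, Lemma~\ref{lem:feller} and Hoeffding's inequality. In (b), the deviation is $z/\sqrt{3V_a}=z/\sqrt2+O(1/L)$ standard deviations, and Lemma~\ref{lem:feller} applies.

For (c), let $a$ be balanced with $x_a\le1.999L$. By (b), the events $w(a,c')<-2\sqrt n$ have probability at least $m^{-0.9995}$, and they are independent given $U_a$. So $m-2$ of them all fail with probability at most $\exp(-m^{0.0004})$. Together with (a), this gives the first bound. If $V_a\ge\frac12$, then $|w(a,c)|\le2B$ has conditional probability $O(B/\sqrt n)$ by the Berry--Esseen theorem, independently of the other margins of $a$. Also $\mu(V_a<\frac12)\le e^{-n/18}$. A union bound over $a$ and $c$ gives the second bound.
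\end{proof}

\section{Semi-Random Impossibility of $\CC$ and $\Par$}

\begin{thm}[\textbf{$\CC$+participation, $\CC$+half-way monotonicity}]\label{thm:par}
Let $X\in\{\CnP,\CnH\}$, $m\ge4$, $n\ge C_0\ln^3m$, $1\le B\le\sqrt n$ and $\uni\in\CH(\Pi)$. Every rule $r$ satisfies
\[
\sat X\le1-e^{-O(\sqrt{\ln m})}\,m^{-11}\frac B{\sqrt n}.
\]
If $B$ is small, then $m^{-11}$ can be replaced by $m^{-4}$.
\end{thm}

\begin{proof}
Let $Y$ be $\Par$ or $\HM$. Call a profile \emph{bad} if it violates $Y_B$, and \emph{good} otherwise. Fix a set $S$ of four alternatives, which we name $1,2,3,4$. Say that $S$ is \emph{dominant} if each of its members beats every alternative outside it. Let $\delta^S$ and $\delta^S_{\CC}$ be the probabilities that $S$ is dominant and that $Y_B$, respectively $\CC$, is violated. At most one set of size four is dominant, so
\begin{equation}\label{eq:sumS}
\sum\nolimits_S\delta^S\le\delta_{Y,B},\qquad\sum\nolimits_S\delta^S_{\CC}\le\delta_{\CC}.
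\end{equation}
Step 1 defines the moves, Step 2 pushes a set of root profiles through the diagram, and Step 3 measures that set. Step 4 sums over $S$.

\paragraph{Step 1: moves.} A \emph{phase} is a pair $(\sigma,F)$, where $\sigma$ is an order of $S$ and $F$ consists of its last two or three elements. For each $y\in[m]\setminus F$ we define a class $\R_y$ of rankings, all of which induce $\sigma$ on $S$. There are two versions.
\begin{itemize}
\item \emph{Soft classes}, used only for $B=1$. The class $\R_y$ consists of the rankings that put $y$ above all of $F$.
\item \emph{Pinned classes}, used for any $B$. If $|F|=2$, then $\R_y$ consists of the rankings that end with $F$. If $|F|=3$, it consists of those that begin with $y$. In the latter case we discard rankings from the class of the first element of $\sigma$ until all classes have the same size.
\end{itemize}
Let $\omega_y=|\R_y|/m!$ and $\bar\omega=\max_y\omega_y$. Then $\omega_y\ge\omega$, where $\omega=1/60$ for soft classes and $\omega=1/(6m^2)$ for pinned classes. In both versions $(\omega_y/\bar\omega)^B\in[\frac25,1]$.

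A \emph{move} from a profile $P$ with $r(P)=y\notin F$ reverses the votes of a set $G$ of $B$ voters whose new votes lie in $\R_y$.

\begin{claim}\label{cl:move}
If a move leads from a good profile $P$ to a good profile $P'$, then $y'=r(P')\notin F$, and the new votes of $G$ lie in $\R_{y'}$.
\end{claim}
\begin{proof}
Consider soft classes first. We show that the new vote ranks $y'$ at least as high as $y$. For $\HM$, this is the goodness of $P$. For $\Par$, goodness of $P$ places $r(P-G)$ at least as high as $y$ in the new vote, and goodness of $P'$ places $y'$ at least as high as $r(P-G)$. So the new vote has $y'$ above all of $F$.

For pinned classes, put $I=[m]\setminus F$ if $|F|=2$, and $I=\{y\}$ if $|F|=3$. The set $I$ contains $y$. It is at the bottom of all old votes of $G$ and at the top of all new ones. For $\HM$, goodness of $P$ gives $y'\in I$. For $\Par$, it gives $r(P-G)\in I$, and then goodness of $P'$ gives $y'\in I$. Finally, $\R_{y'}=\R_y$ for all $y'\in I$.
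\end{proof}

\paragraph{Step 2: the diagram.} Let $K\ge3$ be a constant to be chosen in Step 3, and put $\eta=KL/\sqrt{\omega n}$. Assume for now that $\eta\le\frac16$ and $B\le1/\eta$. Let $T=B\lfloor1/(\eta B)\rfloor$. Then $1/(2\eta)\le T\le1/\eta\le\sqrt n$ and $7T\le\eta\omega n$.

The diagram is shown below. Column $ab$ gives $w(a,b)$ in units of $2T$. Phase I is followed by either IIa or IIb.
\begin{center}
\begin{tabular}{lccc|rrrrrr|c}
\toprule
&$\sigma$&$F$&reversals&12&13&14&23&24&34&Condorcet winner\\
\midrule
root&&&&4&$-6$&0&0&6&$-4$&\\
I&1234&$\{3,4\}$&$2T$&6&$-4$&2&2&8&$-2$&\\
IIa&1342&$\{2,3,4\}$&$3T$&9&$-1$&5&$-1$&5&1&3\\
IIb&2134&$\{1,3,4\}$&$5T$&1&1&7&7&13&3&1\\
\bottomrule
\end{tabular}
\end{center}
The first row is invariant under the exchange $1\leftrightarrow4$, $2\leftrightarrow3$, which yields three mirror phases. A \emph{root} is a profile with the following properties.
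\begin{enumerate}
\item[(R1)] Each margin inside $S$ is within $T$ of the value in the first row.
\item[(R2)] $w(a,c)>14T$ for all $a\in S$ and $c\notin S$.
\item[(R3)] For every class $\R_y$ of the six phases, the number of votes in $\R_y$ and the number of votes whose reversal is in $\R_y$ both lie in $(1\pm\eta)\,\omega_yn$.
\end{enumerate}
Every profile we visit is within $7T$ reversals of a root. So $S$ is dominant in it, and the counts in (R3) lie in $(1\pm2\eta)\,\omega_yn$. Since $B\le\eta\omega n$, the number of ways to choose $B$ of the counted votes is between $e^{-6\eta B}(\omega_yn)^B/B!$ and $e^{3\eta B}(\omega_yn)^B/B!$. Put $\Lambda=1$ for soft classes and $\Lambda=m$ for pinned classes.

\begin{claim}\label{cl:flow}
Let $D$ be a set of good profiles at the start of a phase, all with winners outside $F$. Let $D'$ be the set of profiles reached from $D$ at the end of the phase, along moves through good profiles. Then $\mu(D)=O\big(\mu(D')+\Lambda\frac TB\delta^S\big)$.
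\end{claim}
\begin{proof}
Let $D_t$ be the set reached after $t$ moves. By Claim~\ref{cl:move} its winners are outside $F$, so we can define
\[
\nu_t=\sum\nolimits_{P\in D_t}\mu(P)\,(\omega_{r(P)}/\bar\omega)^B\in\big[\tfrac25\mu(D_t),\mu(D_t)\big].
\]
Count the moves out of $D_t$, in units of $(m!)^n(\bar\omega n)^B/B!$. There are at least $e^{-6\eta B}\nu_t$ of them.

A move is determined by its endpoint and $G$. By Claim~\ref{cl:move}, if the endpoint $P'$ is good, then the votes of $G$ lie in the single class $\R_{r(P')}$. So at most $e^{3\eta B}\nu_{t+1}$ moves have a good endpoint.

At most $e^{3\eta B}\Lambda\delta^S$ moves have a bad endpoint. Indeed, all soft classes are contained in the largest one, and there are at most $m$ pinned classes. Therefore
\[
\nu_{t+1}\ge e^{-9\eta B}\nu_t-\Lambda\delta^S.
\]
A phase has at most $5T/B$ moves, and $\eta T\le1$. The claim follows.
\end{proof}

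Let $D$ be the set of good roots. By symmetry we may assume that at least half of $D$ has winners outside $\{3,4\}$. Run phase I on this half. Continue with IIa on the resulting profiles whose winner is not $2$, and with IIb on those whose winner is $2$. By (R1), (R2) and the table, each final profile has a Condorcet winner in $F$. Its winner is outside $F$, so it violates $\CC$. Bad roots have probability at most $\delta^S$, and Claim~\ref{cl:flow} gives
\begin{equation}\label{eq:roots}
\mu(\text{roots})=O\Big(\delta^S_{\CC}+\Lambda\frac TB\,\delta^S\Big).
\end{equation}

\paragraph{Step 3: the probability of a root.}
\begin{claim}\label{cl:root}
For every integer $1\le T\le\sqrt n$, properties (R1) and (R2) hold with probability at least $e^{-O(L)}m^{-8}(T/\sqrt n)^6$.
\end{claim}
\begin{proof}
Let $A$ be a large constant and $\lambda=(2L+A)\sqrt{3/n}$. Let $\mu_\lambda$ be the measure under which the utilities of the members of $S$ are independent with density proportional to $e^{\lambda u}$, and the other utilities are unchanged. The orders induced on $S$ are still independent and uniform.

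Let $E$ be the event that (R1) holds and each of the $24$ orders occurs $n/24+O(\sqrt n)$ times, with a suitably large implied constant. Changes of the histogram with sum zero map onto all changes of the six margins in $(2\mathbb Z)^6$, because a swap of an adjacent pair changes just one margin. The kernel of this map has rank $17$. The box in (R1) contains at least $T^6$ margin vectors of the right parity. Each comes from $\Omega(n^{17/2})$ histograms in $E$, and each of these has probability $\Omega(n^{-23/2})$ by Stirling's formula. Thus $\mu_\lambda(E)=\Omega((T/\sqrt n)^6)$.

Condition on any sequence of induced orders in $E$. The voters remain independent, and the means of $\sum_iU_{ia}$ and $\sum_iU_{ia}^2$ shift by $O(\sqrt n)$. By Chebyshev's inequality, with probability at least $\frac12$ all $a\in S$ have
\[
x_a=2L+A+O(1),\qquad V_a=\tfrac23+O(n^{-1/2}).
\]
These errors do not depend on $A$, as $C_0$ is chosen after $A$. Now $w(a,c)\le14\sqrt n$ requires a deviation of more than $\sqrt2L+A/2$ standard deviations. By Lemma~\ref{lem:feller} this has probability $O(e^{-A^2/8}/m)$. So for large $A$, property (R2) holds with conditional probability at least $\frac12$. On these outcomes,
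\[
\frac{d\mu}{d\mu_\lambda}=\Big(\frac{\sinh\lambda}{\lambda}\Big)^{4n}\exp\Big(-(2L+A)\sum_{a\in S}x_a\Big)=e^{-2(2L+A)^2-O(L)}=e^{-O(L)}m^{-8}.\qedhere
\]
\end{proof}

By the Chernoff bound, (R3) fails with probability at most $24m^{1-K^2/3}$. We have $T/\sqrt n\ge\sqrt\omega/(2KL)$. So we can fix an absolute constant $K$ for which this failure probability is at most half of the bound in Claim~\ref{cl:root}.

\paragraph{Step 4: summing over $S$.} There are $\Omega(m^4)$ choices of $S$. By \eqref{eq:sumS}, \eqref{eq:roots} and Step 3,
\[
\delta_{\CC}+\Lambda\frac TB\,\delta_{Y,B}\ge e^{-O(L)}m^{-4}(T/\sqrt n)^6.
\]
For soft classes, $\eta\le\frac16$ always holds and $T=\Theta(\sqrt n/L)$. This proves the case $B=1$ in the form
\begin{equation}\label{eq:single}
\delta_{\CC}+\sqrt n\,\delta_{Y,1}\ge e^{-O(L)}m^{-4}.
\end{equation}
For pinned classes, $T=\Theta(\sqrt n/(mL))$. If $\eta\le\frac16$, we run the argument with group size $\min\{B,\lfloor1/\eta\rfloor\}$. Since $\delta_{Y,B}$ is nondecreasing in $B$, we obtain
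\[
\delta_{\CC}+\frac{m\sqrt n}B\,\delta_{Y,B}\ge e^{-O(L)}m^{-10},
\]
which gives the exponent $11$. If $\eta>\frac16$, then $B\le\sqrt n=O(mL)$, and \eqref{eq:single} already gives more than is needed.

It remains to treat $B\le\gamma_m\sqrt n$. Apply \eqref{eq:single} to the rule $r'$ of Lemma~\ref{lem:block} below, with $\varepsilon$ equal to a quarter of the right side of \eqref{eq:single}. This yields $\delta_{\CC}+\frac{\sqrt n}B\delta_{Y,B}\ge e^{-O(L)}m^{-4}$. Lemma~\ref{lem:ic} completes the proof.
\end{proof}

\begin{lem}\label{lem:block}
Fix $m$, $\varepsilon>0$ and $Y\in\{\Par,\HM,\SP\}$, and let $n/B^2$ be sufficiently large. For every rule $r$ on $n$ voters there is a rule $r'$ on $k$ voters, with $n/(2B^2)\le k\le n/B^2$, such that
\[
\delta_{\CC}(r')\le10\,\delta_{\CC}(r)+\varepsilon,\qquad\delta_{Y,1}(r')\le10\,\delta_{Y,B}(r)+\varepsilon/\sqrt k.
\]
\end{lem}
\begin{proof}
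Call a profile of $k$ or $k-1$ voters \emph{central} if each ranking occurs $k/m!\pm K\sqrt k$ times. By the de Moivre--Laplace theorem we can choose $K=K(m,\varepsilon)$ with two properties for large $k$. An IC profile $Q$ of $k$ voters is non-central with probability at most $\varepsilon/2$. It has a count within $1$ of one of the two thresholds with probability at most $\varepsilon/\sqrt k$.

Let $\alpha>0$ be small and $k=\lfloor(1-\alpha)n/B^2\rfloor$. Build an $n$-voter profile $P$ from $Q$ as follows. Take a block of $B$ copies of each vote of $Q$. Add $\lfloor\alpha n\rfloor$ fresh IC votes. Spread the remaining votes as evenly as possible over all rankings, and assign the votes to voters uniformly at random. Let $\Xi$ denote the randomness other than $Q$.

Call $\Xi$ \emph{calm} if each ranking occurs $\alpha n/m!\pm K\sqrt{\alpha n}$ times among the fresh votes. After enlarging $K$, this has probability at least $\frac12$. For calm $\Xi$, a Condorcet winner of $Q$ is also one of $P$, unless some margin of $Q$ is $O_{m,\varepsilon}(\sqrt{\alpha k})$ in absolute value. Fix $\alpha$ so that this exception has probability at most $\varepsilon/2$.

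Centre the histogram of $P$ and divide it by $\sqrt n$. Let $\Sigma$ be the covariance matrix of one IC vote. As $k\to\infty$, the contribution of the blocks converges in law to $N(0,(1-\alpha)\Sigma)$. The independent contribution of the fresh votes obeys the multinomial local limit theorem, with limit $N(0,\alpha\Sigma)$. By convolution, the probability of any histogram within $O_{m,\varepsilon}(\sqrt n)$ of uniform is asymptotic to its probability under IC, uniformly over such histograms. As $P$ is exchangeable, every profile that arises from a central $Q$ and a calm $\Xi$ has at most twice its IC probability.

By Markov's inequality we can therefore fix a calm $\Xi$ for which $Q$ is central and $P$ violates $\CC$ with probability at most $10\delta_{\CC}(r)$, and likewise for $Y_B$. Define $r'(Q)=r(P)$ for central $Q$, where an absent voter's block is deleted, and $r'(Q)=1$ otherwise. Away from the thresholds, a deviation by one voter under $r'$ either changes nothing or is a deviation by $B$ identical voters under $r$. Both bounds follow.
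\end{proof}

\paragraph{An upper bound.} Black's rule \cite{Black} elects the Condorcet winner if there is one, and the Borda winner otherwise. Borda's rule satisfies $\Par$ and $\HM$, and it misses a Condorcet winner only when some rival is at least as strong. One strong alternative appears with probability about $1/m$, so the natural guess for the optimal exponent is $2$. The next theorem shows that one can do strictly better.

\begin{thm}[\textbf{A Condorcet rule with rare paradoxes}]\label{thm:rule}
For all sufficiently large $m$ and all $n\ge C_0\ln^3m$, there is an anonymous rule that satisfies $\CC$ at every profile and has $\delta_{\Par,B},\ \delta_{\HM,B}\le m^{-2.03}B/\sqrt n$ for all $1\le B\le\sqrt n$.
\end{thm}

\begin{proof}
For a single vote, let $\sgn(b,a)$ be $1$ if it prefers $b$ to $a$ and $-1$ otherwise. Let $\beta(a)=\frac1{m-1}\sum_{c\ne a}\sgn(a,c)$ be the centred Borda score. Split
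\[
\beta(b)-\tfrac45\beta(a)=\ell(b,a)+\Delta(b,a),
\]
where $\ell(b,a)$ is the left side if this has the sign of $\sgn(b,a)$, and is $0$ otherwise. Let $\beta_P$ and $\ell_P$ be the sums over a profile $P$, divided by $u=L\sqrt{n/3}$. The value of $u$ stays fixed when voters abstain.

Put $\theta=0.354$. Say that $b$ \emph{overrides} $a$ if $w_P(b,a)>0$ and $\ell_P(b,a)>\theta$. Write $b\to a$ if $b$ overrides $a$, or if neither overrides the other and $b$ precedes $a$ in the Borda order, with ties broken by index. This defines a tournament. A \emph{champion} has an arrow to every other alternative. The rule elects the Condorcet winner if there is one, otherwise the champion if there is one, and otherwise alternative $1$.

Suppose that a group gains by abstaining or reversing, and let this turn $P$ into $P'$. When voters who prefer $a$ to $b$ abstain or reverse, $w(b,a)$, $\ell(b,a)$, $-\ell(a,b)$ and $\beta(b)-\beta(a)$ do not decrease. So an arrow $b\to a$ persists. It follows that at one of $P$ and $P'$ the winner is not a champion. Call that profile $Q$ and the other one $Q'$. The values of $\beta$ and $\ell$ at the two profiles differ by $O(B/u)=o(1)$. We write $\gtrsim$ for $\ge$ up to an additive $o(1)$.

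\paragraph{Step 1: a probability estimate.} Let $Z_1,\dots,Z_h$, with $h\le3$, be bounded functions of one voter's utilities, with mean $0$, $3\E Z_j^2\to v_j>0$ and pairwise covariances tending to $0$. Write $\bar Z_j$ for the sum of $Z_j$ over the voters, divided by $u$. A \emph{near-tie} is the event that the sum over the voters of some bounded function, with variance $\Omega(1)$, lies in a given interval of length $O(B)$. For constants $t_j>0$ and any fixed near-tie,
\begin{equation}\label{eq:tilt}
\mu\big(\bar Z_j\gtrsim t_j\text{ for all }j,\text{ and the near-tie occurs}\big)\le m^{-\sum_jt_j^2/(2v_j)+o(1)}\frac B{\sqrt n}.
\end{equation}
To see this, tilt each voter's distribution by $\exp\big(L\sqrt{3/n}\sum_jt_jZ_j/v_j\big)$. On the event in \eqref{eq:tilt}, the likelihood ratio is at most the stated power of $m$. Under the tilted measure, the near-tie has probability $O(B/\sqrt n)$ by the Berry--Esseen theorem. We call $t_j^2/(2v_j)$ the \emph{cost} of the $j$th condition.

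All the functions we use are odd under negating the utilities, so they have mean $0$. As $m\to\infty$, we may replace $\beta(a)$ by the voter's utility $u_a$ when computing second moments. Then $\Delta(b,a)=u_b-\frac45u_a$ on the wedge $\frac45u_a<u_b<u_a$ and on its negative, and $\Delta(b,a)=0$ elsewhere. Integration gives
\[
3\,\E\Delta^2=0.001,\qquad3\,\E\big[\Delta\,(u_a+u_b)\big]=0.0145.
\]

\paragraph{Step 2: profiles without a champion.} Suppose that $Q$ has no champion. Let $a_1$ be first in the Borda order at $Q$, and choose $a_3\to a_2\to a_1$. These three are distinct, and $a_2$ overrides $a_1$. Put $W=\{a_1,a_2,a_3\}$. If $Q'$ has a champion $d$, we may also add to $W$ both $d$ and some $d'$ with $d'\to d$ at $Q$. In either case $k=|W|\in\{3,4,5\}$.

Among the members of $W$ that override another member at $Q$ or $Q'$, let $p$ have the least $\beta_P$, and let it override $p'\in W$. From any member of $W$, at most two arrows of $Q$ or $Q'$ inside $W$ lead to $a_1$. An arrow that is not an override respects the Borda order, and $\beta_P(a_1)\gtrsim\beta_P(a_2)$. Hence $\beta_P(a)\gtrsim\beta_P(p)$ for all $a\in W$. So $\bar Z\gtrsim\theta$ at $P$, where
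\[
Z=\ell(p,p')+\tfrac45\big(\beta(p')-\beta(p)\big)+\frac1{5k}\sum_{a\in W}\big(\beta(a)-\beta(p)\big)=\frac1{5k}\sum_{a\in W}\beta(a)-\Delta(p,p').
\]
Here $v=0.0342/k+0.001$. For $k=3,4,5$ the cost exceeds $5.05$, $6.56$ and $7.99$, respectively. There are $O(m^k)$ choices of $(W,p,p')$, so the cost exceeds the exponent of the union bound by at least $2.05$.

\paragraph{Step 3: the cases.} Suppose first that neither profile has a Condorcet winner. Then $Q$ has no champion. The winners differ, so $Q'$ has a champion $d$. Use the larger set $W$ of Step 2. The arrow between $d$ and $d'$ differs at the two profiles, so one of the four statistics that determine it is in a near-tie with its threshold. By \eqref{eq:tilt}, this case has probability at most $m^{-2.05+o(1)}B/\sqrt n$.

Otherwise let $b$ be the Condorcet winner of $Q$ if there is one, and that of $Q'$ if not. The winners differ, so $b$ is the Condorcet winner of exactly one of the two profiles. At $P$, therefore, $b$ is a contender and there is a near-tie $|w_P(b,c)|\le2B$ for some $c$. By Lemma~\ref{lem:est}(c) we may assume that $x_b>1.999L$. This gives two conditions.
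\begin{enumerate}
\item[(i)] $\bar Z\gtrsim1.999$ for $Z=u_b$. Here $v=1$, and the cost exceeds $1.99$.
\item[(ii)] $\bar Z\gtrsim1.999$ for $Z=u_b-\sgn(b,c)$. Here $v=2$, and the cost exceeds $0.999$. This function has mean $0$ given all utilities other than $u_c$.
\end{enumerate}
If $Q$ has no Condorcet winner, it has no champion, and we use Step 2 with $k=3$. We add (i) if $b\notin W$ and (ii) if $c\notin W$. These are asymptotically uncorrelated with each other and with the condition of Step 2, and each adds a factor $m$ to the union bound. The probability is at most $m^{-2.049+o(1)}B/\sqrt n$.

Finally, suppose that $b$ is the Condorcet winner of $Q$. It is not the champion, so $a\to b$ for some $a$. Then $b$ does not override $a$, which forces $\ell_Q(b,a)\le\theta$. So $Z=\frac95u_b-\ell(b,a)$ has $\bar Z\gtrsim\frac95\cdot1.999-\theta=3.2442$. In the limit $Z=\frac45(u_a+u_b)+\Delta(b,a)$, so $v=1.3042$ and the cost exceeds $4.034$. There are $m^2$ choices of $(a,b)$, and we add (ii) if $c\ne a$. The probability is at most $m^{-2.033+o(1)}B/\sqrt n$. Summing the cases proves the theorem.
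\end{proof}

\section{Other Semi-Random Impossibilities}
For the remaining two axioms we find the exact order. Recall that $\Phi=\frac Lm\min\{1,BL/\sqrt n\}$.

\begin{thm}[\textbf{$\CC$+Maskin monotonicity}]\label{thm:mm}
Let $m\ge3$, $n\ge C_0\ln^3m$, $1\le B\le n$ and $\uni\in\CH(\Pi)$. Every rule $r$ satisfies $\sat{\CnM}=1-\Omega(\Phi)$. Under IC, some rule violates $\CnM$ with probability $O(\Phi)$.
\end{thm}

\begin{thm}[\textbf{$\CC$+strategy-proofness}]\label{thm:sp}
Under the same hypotheses, some rule violates $\CnS$ with probability $O(\Phi)$ under IC. If $B$ is small, every rule $r$ satisfies $\sat{\CnS}=1-\Omega(\Phi)$.
\end{thm}

A violation of $\HM_B$ is also one of $\SP_B$. So for $m\ge4$ the first bound of Theorem~\ref{thm:par} holds for $\CnS$ at every $B\le\sqrt n$.

\begin{proof}[Proof of Theorems~\ref{thm:mm} and~\ref{thm:sp}]
Let $r_1$ elect the Condorcet winner if there is one, and alternative $1$ otherwise. If $B$ voters can change its outcome, then some $a$ satisfies
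\begin{equation}\label{eq:edge}
w(a,c)\ge-2B\text{ for all }c,\qquad|w(a,c)|\le2B\text{ for some }c\ne a.
\end{equation}
For bounded $m$, this has probability $O(B/\sqrt n)$, which gives the upper bounds. The lower bounds for bounded $m$ are \cite[Corollary~1]{Xia23}: for fixed $m\ge3$, large $n$ and $B\le\sqrt n$, every rule violates each of $\CnM$ and $\CnS$ with probability $\Omega_m(B/\sqrt n)$ under IC. From now on, $m$ is sufficiently large.

\paragraph{The upper bounds.} A constant rule satisfies $\MM$ and $\SP$, and it violates $\CC$ only if there is a Condorcet winner. So it suffices to show that a Condorcet winner exists with probability $O(L/m)$, and that \eqref{eq:edge} holds for some $a$ with probability $O(BL^2/(m\sqrt n))$ when $B\le\sqrt n/L$.

By Lemma~\ref{lem:est}(c) we may assume that $a$ is balanced and $x_a>1.999L$. Define $\tau_0$ by $e^{\tau_0^2/4}=m/L$, and put $h=e^{(\tau_0^2-x_a^2)/4}$. Condition on $U_a$. By Lemma~\ref{lem:est}(b), both $w(a,c)<-2\sqrt n/L$ and $w(a,c)\le4\sqrt n/L$ have probability $\Theta(h/m)$.

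A sum of independent signs is unimodal, with its mode within $2$ of its mean. So the point probabilities of $w(a,c)$ increase up to $4\sqrt n/L$, and $|w(a,c)|\le2B$ has probability $O(\frac{BL}{\sqrt n}\cdot\frac hm)$. Thus $a$ is the Condorcet winner with conditional probability at most $e^{-\Omega(h)}$, and \eqref{eq:edge} has conditional probability $O(\frac{BL}{\sqrt n})\,he^{-\Omega(h)}$.

Now $(1+h)e^{-\Omega(h)}=O(\min\{1,h^{-3}\})$. Split the range of $x_a$ below $\tau_0$ into intervals of length $1/L$. By Lemma~\ref{lem:est}(a), the $j$th interval contributes $O(e^{-\tau_0^2/2}e^{-j/4}/L)$ to the expectation of $\min\{1,h^{-3}\}$. The range above $\tau_0$ contributes $O(e^{-\tau_0^2/2}/L)$. The total is $O(L/m^2)$. Summing over $a$ proves both estimates.

\paragraph{The lower bounds.} By monotonicity in $B$ we may assume that $B\le\sqrt n$. Let $K$ be a large constant, and define $\tau$ and $M$ by
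\[
e^{\tau^2/4}=Km/L,\qquad M=e^{\tau^2/2}/m=K^2m/L^2.
\]
Then $\tau=2L-o(1)$. Until $K$ is fixed, implied constants do not depend on it, and $m$ is large in terms of $K$.

\paragraph{Step 1: choosing a challenger.} For $a\ne y$, let $J_i$ be the component of $[-1,1]\setminus\{U_{iy}\}$ that contains $U_{ia}$. Put
\[
s=\sqrt{3/n}\,\sum\nolimits_i\mathrm{mid}(J_i),\qquad t=x_a-s,\qquad v=\frac1{4n}\sum\nolimits_i|J_i|^2,
\]
where $\mathrm{mid}$ denotes the midpoint. Define the weight $\rho_a^y=e^{s^2}$ if $\frac\tau2-2\le s\le\frac\tau2-1$, and $\rho_a^y=0$ otherwise. Note that $\rho_a^y\le me^{-L}$.

\begin{claim}\label{cl:typ}
For some absolute $c_0>0$, the following hold with probability $1-o(1)$.
\begin{enumerate}
\item[(T1)] No $x_c$ exceeds $1.5L$, and at most $m^{0.6}$ of them exceed $0.9L$.
\item[(T2)] $|v-\frac12|\le3L/\sqrt n$ for all pairs $a\neq y$.
\item[(T3)] $\sum_{a\ne y}\rho_a^y\ge c_0m$ for all $y$.
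\end{enumerate}
\end{claim}
\begin{proof}
Property (T1) follows from Lemma~\ref{lem:est}(a) and Markov's inequality. Property (T2) follows from $\E v=\frac12$ and Hoeffding's inequality.

For (T3), condition on $U_y$ with $y$ balanced. The weights are then independent over $a$, and $s$ has mean $0$ and variance $\frac34V_y=\frac12+O(L/\sqrt n)$. By Lemma~\ref{lem:feller}, $\Pr(z<s\le\frac\tau2-1)=\Omega(e^{-z^2}/L)$ for $z\in[\frac\tau2-2,\frac\tau2-\frac32]$. Integrating against $2ze^{z^2}dz$ gives $\E\rho_a^y=\Omega(1)$. Since $\rho_a^y\le me^{-L}$, the Chernoff bound shows that (T3) fails for $y$ with probability $\exp(-\Omega(e^L))=o(1/m)$.
\end{proof}

\paragraph{Step 2: raising the challenger.} Draw the utilities from $\mu$, and abort unless (T1)--(T3) hold. Let $y$ be the winner, and choose $a\neq y$ with probability proportional to $\rho_a^y$. Then run the following process for times $\lambda\in[0,6L]$.

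Let $p_{i,\lambda}$ be the probability density on $J_i$ proportional to $\exp(\lambda\sqrt{3/n}\,u)$. Independently for each $i$, the utility $U_{ia}$ jumps from $u$ to $u'\in J_i$, with $u'>u$, at rate density
\[
\sqrt{3/n}\,(u'-u)\,p_{i,\lambda}(u')=O(1/\sqrt n).
\]
Stop after the first jump that changes the winner or takes $x_a$ above $\tau+1/L$. No jump changes the set of alternatives below $y$ in any vote, and each jump raises $x_a$ by $O(1/\sqrt n)$.

\begin{claim}\label{cl:cong}
The process is still running at time $6L$ with probability $o(1)$. For every measurable set $D$ of utility arrays, the expected number of jumps that start or end in $D$ is $O(\sqrt n\,M\mu(D))$.
\end{claim}
\begin{proof}
Fix $(y,a)$, and first consider the unstopped process started from $\mu$. It preserves the intervals $J_i$ and all utilities of alternatives other than $a$. The densities $p_{i,\lambda}$ solve its forward equation, because both sides equal $\sqrt{3/n}\,(u-\bar u)p_{i,\lambda}(u)$, where $\bar u$ is the mean of $p_{i,\lambda}$. So at time $\lambda$ the state has density $e^{\lambda t-\Psi}$ with respect to $\mu$, where
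\[
\Psi=\lambda^2v/2+O(\lambda^4/n).
\]
Under (T2), $\Psi=\lambda^2/4+O(1)$.

The experiment selects $(y,a)$ with probability at most $\rho_a^y/(c_0m)$. It does so only if (T2) holds for this pair and the alternatives other than $a$ satisfy (T1). We call the latter property \emph{$a$-tameness}. All of this depends only on preserved data. Moreover, while the process runs, $y$ is the winner at the current state, so the state determines $y$. Hence the event that the process is running with challenger $a$ at time $\lambda$ has density
\begin{equation}\label{eq:dens}
O\big(\rho_a^y\,m^{-1}e^{\lambda t-\lambda^2/4}\big),
\end{equation}
supported on $a$-tame states with $x_a\le\tau+1/L$. On this support $t\le1.1L$. At $\lambda=6L$, the sum of \eqref{eq:dens} over $a$ is therefore $O(m^{-1.4})$, which proves the first statement.

Integrating \eqref{eq:dens} over $\lambda$ gives $O(\rho_a^ym^{-1}e^{t_+^2})$, where $t_+=\max\{t,0\}$. This is at most $H(x_a)$, for a nondecreasing step function of the form
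\[
H(x)=\begin{cases}O(e^{-L})&x\le0.9L,\\ m^{0.26}&0.9L<x\le1.5L,\\ O(M)&x>1.5L.\end{cases}
\]
In the first range $t\le0$, and in the second $t\le0.5L+O(1)$. In the third we use $s=\frac\tau2+O(1)$ and $s+t\le\tau+1/L$, which give $s^2+t_+^2\le\tau^2/2+O(1)$.

At any state, the sum of $H(x_a)$ over those $a$ for which it is $a$-tame is $O(M)$. Indeed, if some $x_a$ exceeds $1.5L$, then no other alternative contributes. Otherwise the sum is $O(me^{-L}+m^{0.86})$.

There are $n$ voters, each with rate density $O(1/\sqrt n)$. So the starting points of jumps have density $O(\sqrt n\,M)$. A jump preserves $a$-tameness and does not decrease $H(x_a)$. Integrating over the old value of $U_{ia}$ thus gives the same bound for the endpoints.
\end{proof}

\paragraph{Step 3: how the process stops.} With probability $1-o(1)$ the process stops in one of two ways.

Suppose that it stops because $x_a$ exceeds $\tau+1/L$. Then it made $\Omega(\sqrt n/L)$ jumps from states with $x_a\ge\tau$ and winner $y\ne a$. Each such state violates $\CC$ or lies in the set $N$ where some alternative with $x_a\ge\tau$ is not the Condorcet winner. By Lemma~\ref{lem:est}(a) and (b),
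\[
\mu(N)=O\Big(\frac{me^{-\tau^2/2}}L\cdot\frac{me^{-\tau^2/4}}L+m^{-17}\Big)=O\Big(\frac1{KLM}\Big).
\]
By Claim~\ref{cl:cong}, this way of stopping has probability $O(LM\delta_{\CC}+1/K)$.

Suppose instead that the last jump changes the winner from $y$ to $y'$. The starting points of the last $B$ jumps all violate $\MM_B$. If there were fewer than $B$ jumps, the initial state does. By Claim~\ref{cl:cong}, this way of stopping has probability
\[
O\big(\delta_{\MM,B}+\sqrt n\,M\delta_{\MM,B}/B\big)=O\big(\sqrt n\,M\delta_{\MM,B}/B\big).
\]
Also, the voter who makes the last jump ranks $y$ and $y'$ in the same order before and after it. As in \cite{MS}, she can then manipulate at one of its two ends. So the probability is also $O(\sqrt n\,M\delta_{\SP,1})$.

Fix $K$ so that the term $O(1/K)$ is at most $\frac12$. We obtain
\[
\frac mL\,\delta_{\CC}+\frac{m\sqrt n}{BL^2}\,\delta_{\MM,B}=\Omega(1),\qquad\frac mL\,\delta_{\CC}+\frac{m\sqrt n}{L^2}\,\delta_{\SP,1}=\Omega(1).
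\]
The first inequality proves Theorem~\ref{thm:mm}, and the second proves Theorem~\ref{thm:sp} for $B=1$. For $B\le\gamma_m\sqrt n$, apply the second to the rule $r'$ of Lemma~\ref{lem:block}, with $\varepsilon$ a small constant multiple of $1/m$. Lemma~\ref{lem:ic} extends the lower bounds from IC to $\Pi$.
\end{proof}

\section{Summary and Future Work}
All four semi-random impossibilities of the Condorcet criterion hold with constants that are polynomial in $1/m$, and under IC a polynomial decay is achievable. The order is now known exactly for Maskin monotonicity, and for strategy-proofness against small groups.

Two gaps remain. The first is the exponent for $\CnP$ and $\CnH$, which for small groups lies between $2.03$ and $4$. We have not optimized the rule of Theorem~\ref{thm:rule}. The second concerns groups with $\gamma_m\sqrt n<B\le\sqrt n$, for which our lower bounds for $\Par$, $\HM$ and $\SP$ are weaker. Members of such a group may disagree about the alternatives outside $S$, and our proof pays for unanimity by using pinned classes. We expect the bounds for small groups to hold in this range too.

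\end{document}
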